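\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,hyperref}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

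\title{Erd\H{o}s's Robust Interpolation Problem\\ for Arbitrary Spectra and in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Erd\H{o}s's robust interpolation obstruction holds for every
set of frequencies, in every dimension, with absolute constants. Let
$H=C/(1-\rho)\ge1$ and $\epsilon=e^{-AH}$. For any $n\ge1/\epsilon$ nodes
and any set of at most $(1+\epsilon)n$ frequencies, there are unimodular
data which every exponential sum of uniform norm at most $C$ misses by
more than $\rho$ at more than $\epsilon n$ nodes. For exact fitting, all
but an exponentially small proportion of sign vectors have this property
with $\epsilon=\exp(-e^{AC})$. Both scales are optimal, and on
Chebyshev--Lobatto grids the coefficient in the double exponential is
$\pi/2$. For algebraic polynomials on the sphere, ball and simplex of
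dimension at least two, the optimal scale is instead polynomial in $H$,
with exponents bounded independently of the dimension. The obstructions
follow from one criterion, formulated in terms of a local projection
constant. As a consequence, Landau's density conditions for Bernstein
spaces hold with a relative gap independent of the spectrum.
\end{abstract}

\noindent\textbf{Keywords:} Polynomial interpolation, Littlewood problem,
projection constants, Bernstein spaces, spherical polynomials,
Erd\H{o}s problem

\section{Introduction}

For a finite set $S\subset\R^d$, let
\[
 \mathcal T(S)=\Bigl\{\sum_{\xi\in S}c_\xi e^{2\pi i\xi\cdot x}:c_\xi\in\C\Bigr\},
 \qquad \norm f_\infty=\sup_{x\in\R^d}|f(x)|.
\]
Erd\H{o}s \cite[p.~72]{Erdos} conjectured that bounded interpolation by
algebraic polynomials on an interval remains impossible if the degree is
raised by a small proportion and a small proportion of the data is
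discarded. His question makes sense for any family of function spaces.

\begin{problem}[Robust interpolation]\label{prob}
Let $\mathcal V$ be a family of finite-dimensional spaces of bounded
functions, and let $C>0$. Is there $\epsilon>0$ with the following
property? For all large $n$, every $V\in\mathcal V$ with
$\dim V\le(1+\epsilon)n$ and every choice of nodes $x_1,\ldots,x_n$,
there are data $|y_i|\le1$ such that
\[
 f\in V,\quad \#\{i:f(x_i)=y_i\}\ge(1-\epsilon)n
 \quad\Longrightarrow\quad \norm f_\infty>C.
\]
If so, how does the best $\epsilon$ depend on $C$?
\end{problem}

For polynomials on $[-1,1]$, Yang \cite{Yang} showed that
$\log(1/\epsilon)$ has order $C$, making quantitative an earlier unsigned
proof discussed there. The argument cuts the nodes into short groups and
applies to each group an estimate of Olevskii and Ulanovskii \cite{OU}
for entire functions of exponential type. It depends on the spectrum
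being an interval. A general set of $n$ frequencies has no length scale
on which $\mathcal T(S)$ can be localized, and there is then no small
group of nodes to work with.

Our first result solves Problem~\ref{prob} for the family of all spaces
$\mathcal T(S)$, with the same exponential scale and with constants that
depend neither on $S$ nor on $d$. The case $\epsilon=0$ is classical.
Interpolation is then a linear projection, its average over translations
is the Fourier projection, and the latter has norm at least $c\log\#S$
by the solution of Littlewood's problem due to Konyagin \cite{Konyagin}
and to McGehee, Pigno and Smith \cite{MPS}. For $\epsilon>0$ there is no
projection to average: the interpolant and its exceptional set are
arbitrary nonlinear functions of the data.

Our second result shows that random signs are also an obstruction, again
for every spectrum, with $\epsilon$ doubly exponentially small in $C$.
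For polynomials on an interval, a doubly exponential error proportion was
obtained in \cite[Section~7]{Yang}, and its optimality was left open. We
prove that this scale is correct and find its leading coefficient on
Chebyshev--Lobatto grids.

Our third result solves Problem~\ref{prob} for algebraic polynomials on
the sphere, the ball and the simplex. In dimension $d\ge2$ the answer
changes: $\log(1/\epsilon)$ has order $\log C$. On the sphere, Marzo
\cite{Marzo} proved non-strict density conditions and excluded complete
interpolating families, while Marzo and Ortega-Cerd\`a \cite{MOC} showed
that bounded interpolation is possible at densities arbitrarily close to
the critical one.

All three obstructions come from one criterion. Lower bounds for
projections are usually certified by trace duality, that is, by a bounded
kernel which preserves the space and has large trace on it; see, for
example, \cite{KT}. We show that if the kernel is also small in $L^2$,
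then it obstructs nonlinear interpolation with errors, and even
interpolation of random data. This criterion is the main new ingredient.
For arbitrary spectra, the kernel is the test function of \cite{MPS},
started from a large first block. Recovery constants with a surplus in
dimension, but without errors, were studied by Shekhtman
\cite{Shekhtman}. The tolerance parameter, the use of a two-point
functional and the localized cardinal kernel in Section~\ref{sec:sharp}
are taken from \cite{Yang}.

The theorems are stated in Section~\ref{sec:main}. In
Section~\ref{sec:local} we formulate the criterion and apply it to
arbitrary spectra. Its two parts are proved in Sections~\ref{sec:errors}
and~\ref{sec:random}. Section~\ref{sec:several} deals with several
variables and Section~\ref{sec:sharp} with Chebyshev grids. Applications
to sampling and density are in Section~\ref{sec:consequences}, and open
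questions in Section~\ref{sec:remarks}. Two kernel constructions are
given in the appendices.

\section{Main results}\label{sec:main}

\subsection{Notation and conventions}

Logarithms are natural. Nodes are indexed and may be repeated. For nodes
$x=(x_1,\ldots,x_n)$ and data $y\in\C^n$, put
\[
 E_\rho(f;x,y)=\#\{i:|f(x_i)-y_i|>\rho\}.
\]
Throughout, $C>0$, $0\le\rho<1$ and $H=C/(1-\rho)$. We assume $H\ge1$,
since otherwise a function of norm at most $C$ misses every unimodular
datum by more than $\rho$. The letter $Y$ denotes a uniformly distributed
element of $\{-1,1\}^n$.

A \emph{spectral space} is a space of one of the following kinds, with
the supremum norm over its domain:
\begin{itemize}
\item[(a)] the complex space $\mathcal T(S)$, for any $d\ge1$ and any finite $S\subset\R^d$;
\item[(b)] the real-valued functions in $\mathcal T(S)$, where $S=-S$;
\item[(c)] the real span on $[-1,1]$ of the Chebyshev polynomials
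$\cos(k\arccos x)$, $k\in S$, for any finite $S\subset\{0,1,2,\ldots\}$.
\end{itemize}
In each case the dimension over the scalar field $\K$ is $\#S$.
\emph{Unimodular data} are vectors $y\in\K^n$ with all $|y_i|=1$; in the
real cases they are signs. Taking real parts shows that the results for
real spaces remain valid for their complexifications.

\subsection{The obstruction for arbitrary spectra}

\begin{theorem}[Universal robust obstruction]\label{thm:main}
There is an absolute constant $A>0$ with the following property. Let
$\epsilon=e^{-AH}$ and $n\ge1/\epsilon$, and let $V$ be a spectral space
with $\dim V\le(1+\epsilon)n$. For any $n$ nodes $x$ there are unimodular
data $y$ such that
\[
 E_\rho(f;x,y)>\epsilon n
 \qquad\text{for every }f\in V\text{ with }\norm f_\infty\le C.
\]
\end{theorem}

Case (c) with consecutive degrees is Erd\H{o}s's problem, and recovers
\cite[Theorem~2.1]{Yang}. In that case no $\epsilon>e^{-\pi(H-3)/2}$ is
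possible \cite[Section~2.3]{Yang}, so the exponential scale is optimal.
Thus no choice of frequencies, in any dimension, improves on consecutive
ones by more than a constant factor in the exponent.

\begin{theorem}[Universal obstruction for random signs]\label{thm:random}
There is an absolute constant $A>0$ with the following property. Let
$C\ge1$, $\epsilon=\exp(-e^{AC})$ and $n\ge1/\epsilon$, and let $V$ be a
spectral space with $\dim V\le(1+\epsilon)n$. For any $n$ nodes $x$,
\[
 \Prob\bigl\{E_0(f;x,Y)>\epsilon n\text{ for every }f\in V
 \text{ with }\norm f_\infty\le C\bigr\}\ge1-e^{-2\epsilon^2n}.
\]
\end{theorem}

\subsection{The polynomial scale in several variables}

Let $\Omega$ be the unit sphere $\Sp^d\subset\R^{d+1}$, the unit ball of
$\R^d$, or a $d$-dimensional simplex. Let $\Pi_m(\Omega)$ be the space of
restrictions to $\Omega$ of real polynomials of degree at most $m$.

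\begin{definition}
A number $\epsilon\in(0,1)$ is \emph{admissible} if, for all large $n$
and all $x\in\Omega^n$, there are signs $y$ such that
$E_\rho(P;x,y)>\epsilon n$ whenever $P\in\Pi_m(\Omega)$,
$\dim\Pi_m(\Omega)\le(1+\epsilon)n$ and $\norm P_\infty\le C$. The
supremum of the admissible numbers is $\epsilon_*(\Omega;C,\rho)$.
\end{definition}

\begin{theorem}[Optimal polynomial scale]\label{thm:several}
Let $d\ge2$. There are $a_d,b_d>0$ such that, for $H\ge2$,
\[
 a_d\,\frac{H^{-4-2/(d-1)}}{\log H}\le\epsilon_*(\Omega;C,\rho)
 \le b_d\,H^{-1/2}(\log H)^{1/4}.
\]
\end{theorem}

In particular, all limit points of $\log(1/\epsilon_*)/\log H$ as
$H\to\infty$ lie in $[1/2,6]$, whatever the dimension.

\subsection{The sharp constant for random signs on Chebyshev grids}

Let $x^{(n)}$ be the grid $\cos(\pi j/(n-1))$, $0\le j<n$. Let
$\epsilon_{\mathrm{rand}}(C)$ be the supremum of those $\epsilon\in(0,1)$
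for which, with probability tending to one as $n\to\infty$, every
polynomial of degree less than $(1+\epsilon)n$ and norm at most $C$ on
$[-1,1]$ satisfies $E_0(P;x^{(n)},Y)>\epsilon n$.

\begin{theorem}[Sharp double exponential]\label{thm:sharp}
As $C\to\infty$,
\[
 \frac\pi2C-O(1)\le\log\log\frac1{\epsilon_{\mathrm{rand}}(C)}
 \le\frac\pi2C+\log C+O(1).
\]
\end{theorem}

Hence the double exponential in Theorem~\ref{thm:random} is necessary.

\section{Local projection constants}\label{sec:local}

\subsection{A general criterion}

Let $\Omega$ be a compact metric space and $\mu$ a Borel probability
measure of full support. Let $V$ be an $N$-dimensional space of
continuous functions from $\Omega$ to $\K\in\{\R,\C\}$, with the inner
product of $L^2(\mu)$.

\begin{definition}\label{def:kernel}
An \emph{$L$-kernel} for $V$ is a Borel function
$F:\Omega\times\Omega\to\K$ such that
\[
 |F(x,z)|\le1,\qquad \int|F(x,z)|^2\,d\mu(z)\le\frac LN
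 \qquad\text{for all }x,z,
\]
and such that $\F f(x)=\int F(x,z)f(z)\,d\mu(z)$ defines an operator
$\F:V\to V$. The \emph{local projection constant} $\lambda_L(V)$ is the
supremum of $|\tr\F|$ over all $L$-kernels.
\end{definition}

Since $\norm\F_{\HS}^2\le L/N$, every orthogonal projection $P$ in $V$
satisfies
\begin{equation}\label{eq:smalltrace}
 |\tr(\F P)|\le\Bigl(\frac{L\rank P}{N}\Bigr)^{1/2}.
\end{equation}
In particular, $\lambda_L(V)\le\sqrt L$.

\begin{theorem}[Obstruction criterion]\label{thm:criterion}
Let $L$ be an integer with $\lambda_L(V)\ge50H$, and let $x\in\Omega^n$.
\begin{itemize}
\item[\rm(i)] Put $\beta=1/(16H^2L\log L)$. If $L\le n\le N\le(1+1/L)n$,
there are unimodular data $y$ such that $E_\rho(f;x,y)>\beta n$ for all
$f\in V$ with $\norm f_\infty\le C$.
\item[\rm(ii)] Put $\epsilon=e^{-4L^2}$. If
$1/\epsilon\le n\le N\le(1+\epsilon)n$, then with probability at least
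$1-e^{-2\epsilon^2n}$ we have $E_0(f;x,Y)>\epsilon n$ for all $f\in V$
with $\norm f_\infty\le H$.
\end{itemize}
\end{theorem}

The hypothesis forces $L\ge2500H^2$. We use this without comment in
numerical estimates.

\subsection{Kernels for arbitrary spectra}

Write $\T^d=\R^d/\Z^d$, with Haar probability measure. The next lemma is
a variant of the construction in \cite{MPS}, proved in
Appendix~\ref{app:mps}.

\begin{lemma}\label{lem:mps}
Let $J\ge1$ be an integer, and let $S\subset\Z^d$ be finite with
$\#S\ge16^J$. There is a continuous $G:\T^d\to\C$ such that
\[
 \norm G_\infty\le1,\qquad \norm G_2^2\le\frac{16^J}{\#S},\qquad
 \re\sum_{k\in S}\widehat G(k)\ge\frac J6.
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:random}]
If $\#S<n$, add frequencies, in symmetric pairs in case (b), until
$n\le\#S\le n+1$. Thus we may assume $n\le N\le(1+\epsilon)n$.
Put $J=\lceil606H\rceil$ and $L=16^J$, with $H=C$ in
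Theorem~\ref{thm:random}. If $A$ is large enough, then $n\ge L$.

In cases (a) and (b), the group generated by $S$ has a $\Z$-basis
$\omega_1,\ldots,\omega_{d'}$. The homomorphism
$x\mapsto(\omega_j\cdot x)_j$ from $\R^d$ to $\T^{d'}$ has dense image,
because no nontrivial character annihilates it. We may therefore assume
that $S\subset\Z^{d'}$ and $\Omega=\T^{d'}$. With $G$ from
Lemma~\ref{lem:mps}, take $F(x,z)=G(x-z)$ in case (a) and
$F(x,z)=\re G(x-z)$ in case (b). These are $L$-kernels, and their traces
have real part at least $J/6$.

In case (c), identify $V$ with the span of $\cos2\pi kt$, $k\in S$, on
$\T$. Apply the lemma to $S\cup(-S)$, and let $\F$ be convolution with
the even part of $\re G$. This gives an $L$-kernel with trace
\[
 \frac12\re\sum_{k\in S}\bigl(\widehat G(k)+\widehat G(-k)\bigr)
 \ge\frac J{12}-\frac12.
\]
In all cases $\lambda_L(V)\ge50H$. Since $\log L=O(H)$, the two parts of
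Theorem~\ref{thm:criterion} give the two theorems for a large absolute
$A$.
\end{proof}

\section{From kernels to interpolation errors}\label{sec:errors}

\subsection{Truncated inverses}

In this section and the next, fix nodes $x$ with $n\le N$ and an
$L$-kernel with $\tau=|\tr\F|>49H$. For $w\in\K^n$, let $|w|$ and
$|w|_1$ be its Euclidean and $\ell^1$ norms.

An \emph{array} $\Psi=(\psi_1,\ldots,\psi_n)\in L^2(\mu)^n$ is identified
with the operator $a\mapsto\sum a_i\psi_i$ from $\K^n$ to $L^2(\mu)$.
Its operator norm is $\norm\Psi$, and
$\norm\Psi_{\HS}^2=\sum\norm{\psi_i}_2^2$. We regard $\Psi(z)$ as a row
vector. For two arrays put
\[
 [\Psi,\Psi']=\sum_{i=1}^n\int\psi_i\psi_i'\,d\mu.
\]
By von Neumann's trace inequality,
\begin{equation}\label{eq:vN}
 |[\Psi,\Psi']|\le\sum_j\sigma_j(\Psi)\sigma_j(\Psi'),
\end{equation}
where $\sigma_j$ denotes the singular values in decreasing order. The
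array $\Phi=(F(x_i,\cdot))_{i\le n}$ has entries bounded by one, each of
squared $L^2$ norm at most $L/n$.

Let $Rf=(f(x_i))_{i\le n}$. Choose orthonormal bases $(u_j)_{j\le N}$ of
$V$ and $(v_j)_{j\le n}$ of $\K^n$ such that
\[
 Ru_j=s_jv_j\quad(j\le n),\qquad Ru_j=0\quad(j>n),\qquad
 0\le s_1\le\cdots\le s_n.
\]
If $r<n$ and $s_{r+1}>0$, define $T_r:\K^n\to V$ by $T_rv_j=u_j/s_j$ for
$j>r$ and $T_rv_j=0$ for $j\le r$. Then
\[
 T_rR=I-P_r,
\]
where $P_r$ is an orthogonal projection of rank $N-n+r$. Viewing $T_r$ as
an array, we have
\[
 [\Phi,T_r]=\tr(R\F T_r)=\tr(\F T_rR)=\tr\F-\tr(\F P_r).
\]
Hence \eqref{eq:smalltrace} gives
\begin{equation}\label{eq:trace}
 |[\Phi,T_r]|\ge\tau-2\qquad\text{if }\rank P_r\le4n/L.
\end{equation}
No assumption on the separation of the nodes is involved.

\subsection{Random evaluation functionals}

We need a special case of the inequalities of Johnson and Schechtman
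\cite{JS} for independent variables, and include its proof.

\begin{lemma}\label{lem:moment}
Let $z_1,\ldots,z_M$ be independent with law $\mu$. If $0\le g\in L^2(\mu)$,
$0\le\phi\le1$ and $\int\phi^2\,d\mu\le1/M$, then
\[
 M\int g\phi\,d\mu\le5\,\E Z,\qquad
 Z=\Bigl(\sum_{a=1}^Mg(z_a)^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may normalize so that $\E Z=1/2$. Since $e^{-Z^2}\ge1-Z$, independence
gives $(\int e^{-g^2}d\mu)^M\ge1/2$. Using
$1-e^{-v}\ge\frac12\min(v,1)$, we obtain $M\int\min(g^2,1)\,d\mu\le2$.
By Cauchy--Schwarz, $M\int_{\{g\le1\}}g\phi\,d\mu\le\sqrt2$.

Let $p=\mu\{g>1\}$. Then $(1-p)^M\ge\Prob\{Z\le1\}\ge1/2$. Considering
the event that exactly one $g(z_a)$ exceeds one, we get
\[
 \frac12=\E Z\ge M(1-p)^{M-1}\int_{\{g>1\}}g\,d\mu.
\]
Thus $M\int g\phi\,d\mu\le\sqrt2+1\le5/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(i)]
Suppose that every unimodular $y$ can be fitted, with at most $\beta n$
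errors greater than $\rho$, by some $f\in V$ of norm at most $C$.

\smallskip\noindent\emph{Step 1: a dual inequality.}
For $w\in\K^n$ let
\[
 \norm w_*=\sup\{|\langle Rf,w\rangle|:f\in V,\ \norm f_\infty\le1\}
 \le\norm{R^*w}_2.
\]
Choose unimodular $y$ with $w_i=|w_i|y_i$, and fit it by $f$. Then
$\re(f(x_i)\bar y_i)$ is at least $1-\rho$ at the fitted nodes and at
least $-C$ at the others. Sum with weights $|w_i|$ and divide by
$1-\rho$. As $H+1\le2H$, this yields
\begin{equation}\label{eq:dual}
 |w|_1\le H\norm w_*+2H\max_{\#B\le\beta n}\sum_{i\in B}|w_i|.
\end{equation}

\smallskip\noindent\emph{Step 2: few singular values are small.}
Let $w$ be an extreme point of the set of vectors in
$\operatorname{span}(v_1,\ldots,v_j)$ with all $|w_i|\le1$. At least $j$
of its coordinates are unimodular. Otherwise some nonzero vector of the
span would vanish at all those coordinates, and could be used to perturb
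$w$ in both directions. Also
$\norm w_*\le s_j|w|\le s_j|w|_1^{1/2}$. By \eqref{eq:dual},
\[
 |w|_1\le\tfrac12H^2s_j^2+\tfrac12|w|_1+2H\beta n,
 \qquad\text{so}\qquad j\le H^2s_j^2+4H\beta n.
\]
Put $r=\lceil n/L\rceil\ge8H\beta n$. Then $s_j^{-2}\le2H^2/j$ for $j>r$.
Writing $T_r=(\ell_1,\ldots,\ell_n)$, we have
\begin{equation}\label{eq:HS}
 \sum_i\norm{\ell_i}_2^2\le2H^2\log L,\qquad \rank P_r\le3n/L.
\end{equation}

\smallskip\noindent\emph{Step 3: a random test vector.}
Put $M=\lfloor n/L\rfloor\ge n/(2L)$. Take independent points
$z_1,\ldots,z_M$ with law $\mu$ and independent uniform signs
$\varepsilon_1,\ldots,\varepsilon_M$, and set
\[
 w_i=\frac1M\sum_{a=1}^M\varepsilon_a\overline{\ell_i(z_a)}.
\]
Then $\langle Rf,w\rangle=M^{-1}\sum_a\varepsilon_a(f-P_rf)(z_a)$.
Expanding $P_rf$ in an orthonormal basis of the range of $P_r$ gives
\[
 \E\norm w_*\le1+(\rank P_r/M)^{1/2}\le1+\sqrt6<4.
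\]
By Cauchy--Schwarz and \eqref{eq:HS},
\[
 \E\max_{\#B\le\beta n}\sum_{i\in B}|w_i|
 \le(\beta n\,\E|w|^2)^{1/2}
 \le\Bigl(\frac{2\beta nH^2\log L}{M}\Bigr)^{1/2}\le\frac12.
\]
Finally, apply Khinchin's inequality with constant $1/\sqrt3$,
Lemma~\ref{lem:moment} with $g=|\ell_i|$ and $\phi=|F(x_i,\cdot)|$, and
then \eqref{eq:trace}:
\[
 \E|w|_1\ge\frac1{5\sqrt3}\sum_i\int|\ell_i(z)F(x_i,z)|\,d\mu(z)
 \ge\frac{\tau-2}9.
\]
Taking expectations in \eqref{eq:dual} gives $\tau\le45H+2\le47H$, a
contradiction.
\end{proof}

\section{Random signs}\label{sec:random}

For random data we cannot choose $y$ to match a test vector. Instead we
expand the interpolant as a function on the discrete cube. Its linear
part correlates with the kernel, while its higher-order part is nearly
confined to a subspace of small dimension. A Riesz product detects the
former and is almost blind to the latter.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(ii)]
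Let $\mathcal G$ be the set of sign vectors which some $f\in V$ with
$\norm f_\infty\le H$ fits exactly at all but at most $\epsilon n$ nodes.
Suppose that $\Prob(\mathcal G)>e^{-2\epsilon^2n}$.

\smallskip\noindent\emph{Step 1: an approximate interpolant for every $Y$.}
Let $D(Y)$ be the Hamming distance to $\mathcal G$. The bounded
differences inequality \cite{McDiarmid} gives
$\Prob\{D=0\}\le e^{-2(\E D)^2/n}$, so $\E D\le\epsilon n$. Let $f_Y$ fit
a nearest element of $\mathcal G$, and put $\Delta_Y=Rf_Y-Y$. Then
\[
 \norm{f_Y}_\infty\le H,\qquad
 \E|\Delta_Y|^2\le8H^2\epsilon n\le L\epsilon n.
\]
Projecting $Y=Rf_Y-\Delta_Y$ onto $\operatorname{span}(v_1,\ldots,v_j)$
and taking second moments gives $j\le2H^2s_j^2+2L\epsilon n$. Put
$r_*=\lceil e^{-2L^2}n\rceil$. Then $s_j^{-2}\le4H^2/j$ for $j>r_*$.
For $r_*\le r<n$ we therefore have $\rank P_r\le2r$ and
\begin{equation}\label{eq:linearize}
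 (I-P_r)f_Y=T_rY+T_r\Delta_Y,\qquad
 \E\norm{T_r\Delta_Y}_2^2\le\frac{4H^2L\epsilon n}{r_*}\le H^2e^{-L^2}.
\end{equation}
In particular, $\norm{T_r}_{\HS}=(\E\norm{T_rY}_2^2)^{1/2}\le2H$.

Expand $f_Y=\sum_Jf_J\prod_{i\in J}Y_i$, where $J$ runs over the subsets
of $\{1,\ldots,n\}$ and $f_J\in V$. Let $\ell=(f_{\{i\}})_{i\le n}$.
Parseval's identity on the cube and \eqref{eq:linearize} give
\begin{gather}
 \sum_J|f_J(z)|^2\le H^2\qquad(z\in\Omega),\label{eq:parseval}\\
 \norm{(I-P_r)\ell-T_r}_{\HS}^2+\sum_{\#J\ge2}\norm{(I-P_r)f_J}_2^2
 \le H^2e^{-L^2}.\label{eq:walsh}
\end{gather}

\smallskip\noindent\emph{Step 2: choice of a scale.}
Put $r_k=(L+1)^k\lceil2e^{L^2}\rceil r_*$ for $0\le k\le4L$. Then
\[
 r_{4L}\le6(L+1)^{4L}e^{-L^2}n\le n/L^3.
\]
Since $\sum_{j>r_*}s_j^{-2}\le4H^2$, some $r=r_k$ with $k<4L$ satisfies
\begin{equation}\label{eq:scale}
 \sum_{r<j\le(L+1)r}s_j^{-2}\le\frac{H^2}L,\qquad
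 2e^{L^2}r_*\le r\le\frac n{L^3}.
\end{equation}
We fix this $r$.

\smallskip\noindent\emph{Step 3: removing the large singular values of the kernel.}
Let $\Psi$ be any array with all $\norm{\psi_i}_2^2\le L/n$. Let $Q$ be
the spectral projection of $\Psi^*\Psi$ for the eigenvalues greater than
$1/r$, and put $\Psi^\flat=\Psi(I-Q)$. As $Q\le r\Psi^*\Psi$, we have
$\rank Q\le Lr$ and $Q_{ii}\le rL/n\le L^{-2}$. Consequently,
\begin{equation}\label{eq:flat}
 \norm{\Psi^\flat}\le r^{-1/2},\qquad
 |\Psi^\flat(z)|\le|\Psi(z)|,\qquad
 |\psi_i^\flat(z)-\psi_i(z)|\le|\Psi(z)|/L.
\end{equation}
We claim that
\begin{equation}\label{eq:transfer}
 \bigl|[\Psi,T_r]-[\Psi^\flat,\ell]\bigr|\le3H.
\end{equation}
Indeed, the difference equals
\[
 [\Psi Q,T_r]+[\Psi^\flat,T_r-(I-P_r)\ell]-[\Psi^\flat,P_r\ell].
\]
The array $\Psi Q$ has rank at most $Lr$ and Hilbert--Schmidt norm at most
$\sqrt L$. By \eqref{eq:vN} and \eqref{eq:scale}, the first term has
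modulus at most $H$. By \eqref{eq:walsh}, the second is at most
$\sqrt L\,He^{-L^2/2}\le H/2$. The array $P_r\ell$ has rank at most $2r$
and Hilbert--Schmidt norm at most $H$, so the third is at most
$r^{-1/2}\sqrt{2r}\,H$. This proves \eqref{eq:transfer}.

Let $U=\{z:|\Phi(z)|>L\}$. By \eqref{eq:parseval} and \eqref{eq:flat},
\[
 |[(\Phi\mathbf1_U)^\flat,\ell]|\le H\int_U|\Phi(z)|\,d\mu
 \le\frac HL\norm\Phi_{\HS}^2\le H.
\]
Apply \eqref{eq:transfer} to $\Phi\mathbf1_U$ and to
$\Phi\mathbf1_{\Omega\setminus U}$, and use \eqref{eq:trace}. For
$\phi=(\Phi\mathbf1_{\Omega\setminus U})^\flat$ we obtain
$|[\phi,\ell]|\ge\tau-2-7H\ge40H$. Moreover $|\phi_i|\le2$, by
\eqref{eq:flat}. Hence one of the real arrays $\frac12\re\phi$ and
$\frac12\im\phi$, which we call $\psi$, satisfies
\begin{equation}\label{eq:psi}
 |\psi_i(z)|\le1,\qquad |\psi(z)|\le L,\qquad
 \norm\psi\le r^{-1/2},\qquad |[\psi,\ell]|\ge10H.
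\end{equation}

\smallskip\noindent\emph{Step 4: the Riesz product.}
Put $\psi_J=\prod_{i\in J}\psi_i$. For each $z$, the product
$\prod_i(1+Y_i\psi_i(z))$ is nonnegative and has mean one. Therefore
\begin{equation}\label{eq:riesz}
 \Bigl|\sum_J\int\psi_Jf_J\,d\mu\Bigr|
 =\Bigl|\E\int f_Y\prod_i(1+Y_i\psi_i)\,d\mu\Bigr|\le H.
\end{equation}
The term $J=\varnothing$ has modulus at most $H$, and the terms with
$\#J=1$ sum to $[\psi,\ell]$. For the others, note that
$\sum_J\psi_J^2=\prod_i(1+\psi_i^2)\le e^{L^2}$ pointwise. By
\eqref{eq:walsh} with $r_*$ in place of $r$,
\[
 \Bigl|\sum_{\#J\ge2}\int\psi_J\,(I-P_{r_*})f_J\,d\mu\Bigr|\le H.
\]
Every nonempty $J$ is obtained by adding an index to a smaller set. Thus,
for $\norm u_2=1$,
\[
 \sum_{J\ne\varnothing}\Bigl|\int\psi_Ju\,d\mu\Bigr|^2
 \le\sum_{J'}\sum_i\Bigl|\int\psi_i\,\psi_{J'}u\,d\mu\Bigr|^2
 \le\frac1r\sum_{J'}\norm{\psi_{J'}u}_2^2\le\frac{e^{L^2}}r.
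\]
Summing over an orthonormal basis of the range of $P_{r_*}$, and using
\eqref{eq:parseval} and \eqref{eq:scale}, we get
\[
 \Bigl|\sum_{\#J\ge2}\int\psi_J\,P_{r_*}f_J\,d\mu\Bigr|
 \le H\Bigl(\frac{2r_*e^{L^2}}r\Bigr)^{1/2}\le H.
\]
Now \eqref{eq:riesz} gives $|[\psi,\ell]|\le4H$, contrary to
\eqref{eq:psi}.
\end{proof}

\section{The sphere, the ball and the simplex}\label{sec:several}

Let $\mu$ be normalized surface measure on $\Sp^d$, let $\theta(x,z)$ be
the geodesic distance, and put $D_m=\dim\Pi_m(\Sp^d)$. For a group
$\Gamma$ of coordinate sign changes, let $V_m$ be the $\Gamma$-invariant
part of $\Pi_m(\Sp^d)$. The trivial group gives the sphere. If $\Gamma$
is generated by the sign change of the last coordinate, then
$x\mapsto(x_1,\ldots,x_d)$ identifies $V_m$ with $\Pi_m$ of the ball. If
$\Gamma$ consists of all sign changes, then
$x\mapsto(x_1^2,\ldots,x_{d+1}^2)$ identifies $V_m$ with
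$\Pi_{\lfloor m/2\rfloor}$ of the simplex. These identifications preserve
uniform norms. In each case $\dim V_m/m^d$ has a positive limit.

In this section and Appendix~\ref{app:local}, $c$ denotes positive
constants that depend only on $d$ and may change between occurrences.

\subsection{The lower bound}

We use the following standard facts \cite[Sections~4.5, 7.32 and~8.1]{Szego}.
The reproducing kernel of $\Pi_m(\Sp^d)$ is
\[
 K_m(x,z)=D_m\,\frac{P_m^{(d/2,\,d/2-1)}(x\cdot z)}{P_m^{(d/2,\,d/2-1)}(1)}.
\]
The ratio $K_m/D_m$ is bounded by one in modulus and tends to zero
uniformly outside any neighbourhood of the diagonal. For
$\theta(x,z)=t/m$ it converges, locally uniformly in $t$, to a positive
multiple of $t^{-d/2}J_{d/2}(t)$, where $J_{d/2}$ is the Bessel function.

Fix $b\ge1$ and put
$F(x,z)=\sgn K_m(x,z)\,\mathbf1_{\{\theta(x,z)\le b/m\}}$. This kernel is
rotation invariant, so its operator preserves $V_m$. Also
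$\int|F(x,z)|^2d\mu(z)\le cb^d/D_m$. Hence $F$ is an $L$-kernel for $V_m$
with $L=\lceil cb^d\rceil$. Its trace on $V_m$ is
\[
 \frac1{\#\Gamma}\sum_{\gamma\in\Gamma}
 \iint F(x,z)K_m(z,\gamma x)\,d\mu(z)\,d\mu(x).
\]
The inner integral is bounded by $cb^d$, and tends to zero as
$m\to\infty$ whenever $\gamma x\ne x$. By dominated convergence only the
identity contributes in the limit. The trace therefore tends to a
positive multiple of
\[
 \int_0^b|J_{d/2}(t)|\,t^{d/2-1}\,dt\ge c\,b^{(d-1)/2}.
\]
Choose $b$ to be a large multiple of $H^{2/(d-1)}$. Then
$L\le cH^{2d/(d-1)}$, and $\lambda_L(V_m)\ge50H$ for all large $m$.

Let $\beta=1/(16H^2L\log L)$. For large $n$, the largest space $V_m$ of
dimension at most $(1+\beta)n$ has dimension at least $n$. By
Theorem~\ref{thm:criterion}(i), $\beta$ is admissible. This is the lower
bound in Theorem~\ref{thm:several}.

\subsection{The upper bound}

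We spend the permitted errors on making the data behave like independent
variables of mean zero. This is why the exponent does not grow with $d$.
The following lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}[Localization]\label{lem:localize}
Let $0<\eta\le1/2$, and let $m$ be large in terms of $d$ and $\eta$.
Suppose $x_i\in\Sp^d$ and $p_i\in V_m$ satisfy $p_i(x_j)=\delta_{ij}$ and
$\norm{p_i}_\infty\le\eta^{-2}$ for $i,j\le n$. Then there are
$\ell_i\in V_{\lfloor(1+\eta)m\rfloor}$ with $\ell_i(x_j)=\delta_{ij}$
and $|\ell_i|\le c|p_i|$, a partition of the indices into blocks $B$, and
sets $Z_B\subset\Sp^d$ with $\#Z_B\le\eta^{-c}$, such that
\[
 \Bigl\|\sum_ia_i\ell_i\Bigr\|_\infty
 \le c+c\max_B\max_{z\in Z_B}\Bigl|\sum_{i\in B}a_i\ell_i(z)\Bigr|
 \qquad\text{whenever all }|a_i|\le1/\eta.
\]
\end{lemma}

We also use the restricted invertibility theorem of Spielman and
Srivastava \cite{SS}: if $\sum_{a\le M}v_av_a^{\mathsf T}$ is the
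identity on $\R^N$ and $0<\eta<1$, then at least
$\lfloor(1-\eta)^2N\rfloor$ of the $v_a$ can be selected so that their
Gram matrix has all eigenvalues at least $\eta^2N/M$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:several}]
Let $\eta$ be small in terms of $d$, let $m$ be large, and put
$N=\dim V_m$. By the law of large numbers there are points
$\zeta_1,\ldots,\zeta_M$ with
$\norm f_2^2\le(2/M)\sum_af(\zeta_a)^2$ on $V_m$. Give $V_m$ the inner
product $M^{-1}\sum_af(\zeta_a)g(\zeta_a)$, and apply restricted
invertibility to the vectors representing
$f\mapsto M^{-1/2}f(\zeta_a)$. We obtain
$n\ge\lfloor(1-\eta)^2N\rfloor$ nodes whose interpolants
$\sum a_ip_i$ of least norm satisfy
\[
 \Bigl\|\sum_ia_ip_i\Bigr\|_\infty^2
 \le D_m\Bigl\|\sum_ia_ip_i\Bigr\|_2^2\le\frac{2D_m}{\eta^2N}|a|^2.
\]
Thus $\sum_ip_i^2\le c\eta^{-2}$ pointwise. Lemma~\ref{lem:localize}
applies, and $\sum_i\ell_i^2\le c\eta^{-2}$.

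Given signs $y_i$, put $a_i=y_i(1-\xi_i/\eta)$, where the $\xi_i$ are
independent Bernoulli variables of mean $\eta$. Then $\E a_i=0$ and
$|a_i|\le1/\eta$. For each block $B$, Hoeffding's inequality and a union
bound give
\[
 \max_{z\in Z_B}\Bigl|\sum_{i\in B}a_i\ell_i(z)\Bigr|
 \le c\eta^{-2}\sqrt{\log(1/\eta)}
\]
with probability at least $3/4$. With probability at least $1/2$ we also
have $\sum_{i\in B}\xi_i\le2\eta\#B$. In each block separately, fix an
outcome with both properties.

The polynomial $f=\sum a_i\ell_i$ equals $y_i$ at all but $2\eta n$ nodes
and has norm at most $c\eta^{-2}\sqrt{\log(1/\eta)}$. For large $m$, the
space $V_{\lfloor(1+\eta)m\rfloor}$ containing it has dimension at most
$(1+c\eta)n$. If $\eta$ is a large multiple of $H^{-1/2}(\log H)^{1/4}$,
then $(1-\rho)f$ has norm at most $C$ and at most $2\eta n$ errors greater
than $\rho$. As $n$ can be arbitrarily large, $\epsilon_*\le c\eta$. This
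proves the bound for large $H$. For bounded $H$ it follows from
$\epsilon_*\le1$.
\end{proof}

\section{The sharp constant on Chebyshev grids}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}. Put $m=n-1$ and substitute
$x=\cos(\pi t/m)$, so that the nodes become $t=0,1,\ldots,m$. We may take
all polynomials to be real. Implied constants are absolute.

\subsection{A forbidden pattern}

Let $C\ge1$, let $K$ be the least even integer with
$K\ge e^{\pi(C+2)/2}$, and put $a=1/2$ and $b=K+1/2$. Let $g$ be bounded on
$\R$ and of exponential type at most $\pi$. Then $g(z)/\sin\pi z$ is
bounded on the circles centred at zero with half-integer radii. The
residue theorem for $g(z)/((z-a)(z-b)\sin\pi z)$ gives
\begin{equation}\label{eq:twopoint}
 g(a)-g(b)=\sum_{j\in\Z}w_jg(j),\qquad
 w_j=\frac{(-1)^jK}{\pi(j-a)(j-b)}.
\end{equation}
By partial fractions and telescoping,
\[
 \sum_j|w_j|=\frac4\pi\sum_{i=1}^K\frac1{i-1/2}\ge\frac4\pi\log K\ge2C+4.
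\]
Put $k=\lceil4CK\rceil$ and $\epsilon=2^{-2k-2}/(2k+1)$. For $|j|>k$ we
have $|w_j|\le K/j^2$, so these weights have total modulus at most
$1/(2C)$.

Let $\deg P<(1+\epsilon)n$ and $\norm P_\infty\le C$. For large $n$, the
function $f(t)=P(\cos(\pi t/m))$ has type at most $\pi(1+2\epsilon)$.
Suppose that $f(j_0+j)=\sgn w_j$ for some $j_0$ and all $|j|\le k$. Then
$g(t)=f(j_0+t/(1+2\epsilon))$ has type at most $\pi$. Bernstein's
inequality gives $|g(j)-\sgn w_j|\le2\pi C\epsilon k\le1/(2C)$ for
$|j|\le k$. By \eqref{eq:twopoint},
\[
 2C\ge\Bigl(1-\frac1{2C}\Bigr)\Bigl(2C+\frac72\Bigr)-\frac12
 =2C+2-\frac7{4C},
\]
which is false. Hence every group of $2k+1$ consecutive nodes carrying
the pattern $(\sgn w_j)_{|j|\le k}$ contains an error.

There are $\lfloor n/(2k+1)\rfloor$ disjoint groups. Each carries the
pattern with probability $2^{-2k-1}$, independently of the others. With
probability tending to one, more than $\epsilon n$ of them do so.
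Therefore $\epsilon_{\mathrm{rand}}(C)\ge\epsilon$, and
$\log\log(1/\epsilon)=\frac\pi2C+\log C+O(1)$.

\subsection{Interpolation after deleting rare blocks}

Now let $0<\epsilon<1/16$ be arbitrary, let $n$ be large, and put
$r=\lfloor\epsilon m\rfloor$. The kernel
\[
 \kappa(t)=\frac{\sin\pi t}{2m\tan(\pi t/2m)}
 \left(\frac{\sin((r+1)\pi t/2m)}{(r+1)\sin(\pi t/2m)}\right)^2
\]
of \cite[Appendix~A]{Yang} is an even trigonometric polynomial of period
$2m$ and degree at most $m+r$. It equals one at zero and vanishes at the
other integers modulo $2m$. For $|t|\le m$,
\begin{equation}\label{eq:kappa}
 |\kappa(t)|\le\min\Bigl\{1,\frac1{\pi|t|}\Bigr\}
 \min\Bigl\{1,\frac1{\epsilon^2t^2}\Bigr\}.
\end{equation}
For a set $U\subset[0,m]$, define
\[
 f_U(t)=\sum_{-m<j\le m,\ |j|\in U}Y_{|j|}\,\kappa(t-j).
\]
This is a polynomial in $\cos(\pi t/m)$ of degree less than
$(1+\epsilon)n$, and it fits the data at the nodes in $U$.

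Partition $[0,m]$ into consecutive intervals $I_\nu$ of lengths between
$1/\epsilon$ and $2/\epsilon$. Let $U$ be a union of some of
$I_{\nu-1},I_\nu,I_{\nu+1}$, and fix $t\in I_\nu$ and $k\ge2$. By
\eqref{eq:kappa}, the terms of $f_U(t)$ with $j$ within distance $k$ of
$t$, modulo $2m$, contribute at most $\frac2\pi\log k+O(1)$. The others
form a Rademacher sum of variance $O(1/k)$. If $k$ is a large multiple of
$\log(1/\epsilon)$, Hoeffding's inequality shows that this sum exceeds one
in modulus with probability at most any prescribed power of $\epsilon$.

There are at most eight choices of $U$, and $|f_U'|=O(1/\epsilon)$. Take
a union bound over these choices and over an $\epsilon$-net of $I_\nu$.
With probability at least $1-\epsilon/20$,
\begin{equation}\label{eq:goodblock}
 \max_U\sup_{t\in I_\nu}|f_U(t)|\le\frac2\pi\log\log\frac1\epsilon+A_1,
\end{equation}
where $A_1$ is absolute.

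Whenever \eqref{eq:goodblock} fails, delete $I_\nu$ and its neighbours.
Let $W$ be the remaining set. For $t\in I_\nu$, the surviving nodes of
$I_{\nu-1}\cup I_\nu\cup I_{\nu+1}$ contribute to $f_W(t)$ either nothing
or an amount bounded by \eqref{eq:goodblock}. All other terms have
distance at least $1/\epsilon$ from $t$ and contribute $O(1)$, by
\eqref{eq:kappa}. Thus
$\norm{f_W}_\infty\le\frac2\pi\log\log(1/\epsilon)+O(1)$.

There are at most $\epsilon m$ intervals, and each failure deletes at most
$9/\epsilon$ nodes. The number of failures has mean at most
$\epsilon^2m/20$. Its variance is $O(n)$, because failures at indices
differing by at least three are independent. So at most $\epsilon n$
nodes are deleted, with probability tending to one. It follows that
$\epsilon_{\mathrm{rand}}(C)\le\epsilon$ as soon as
$C\ge\frac2\pi\log\log(1/\epsilon)+O(1)$. This completes the proof of
Theorem~\ref{thm:sharp}.\qed

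\section{Further consequences}\label{sec:consequences}

\subsection{Sampling in the uniform norm}

Local kernels also control the dual problem, in which there are slightly
more nodes than dimensions.

\begin{proposition}\label{prop:sampling}
In the setting of Definition~\ref{def:kernel}, suppose that
$n\le(1+1/L)N$ and $\norm f_\infty\le K\max_{i\le n}|f(x_i)|$ for all
$f\in V$. Then $\lambda_L(V)\le2K$.
\end{proposition}

\begin{proof}
By the Hahn--Banach theorem, $f(z)=\sum_it_i(z)f(x_i)$ on $V$ for some
$t(z)\in\K^n$ with $|t(z)|_1\le K$. Choosing the solution of least
Euclidean norm makes $t$ Borel measurable. The range of the array
$T=(t_i)$ contains $V$, so it is an orthogonal sum $V\oplus U$ with
$\dim U\le n-N\le N/L$. Let $P_V$ and $P_U$ be the corresponding
projections.

For any $L$-kernel, $[\Phi,P_VT]=\tr(\F P_VTR)=\tr\F$ and
$|[\Phi,T]|\le K$. Put $g_z=\sum_iF(x_i,z)t_i$. Then
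$|g_z|^2\le K\sum_i|F(x_i,z)|^2|t_i|$ pointwise, so
$\int\norm{g_z}_2^2\,d\mu(z)\le K^2L/N$. Consequently,
\[
 |[\Phi,P_UT]|=\Bigl|\int(P_Ug_z)(z)\,d\mu(z)\Bigr|
 \le\Bigl(\dim U\cdot\frac{K^2L}N\Bigr)^{1/2}\le K.
\]
Hence $|\tr\F|\le2K$.
\end{proof}

By Lemma~\ref{lem:mps}, if $S\subset\Z^d$ and $\#S\ge e^{AK}$, then every
norming set with constant $K$ for $\mathcal T(S)$ has more than
$(1+e^{-AK})\#S$ points.

\subsection{A universal gap in the density conditions}

For compact $S\subset\R^d$, let $\mathcal B_S$ be the space of bounded
continuous functions with spectrum in $S$, using the characters
$e^{2\pi i\xi\cdot x}$. Let $|S|$ be the Lebesgue measure of $S$, and let
$D^\pm$ be the upper and lower uniform densities, computed with cubes.
Landau's theorem \cite{Landau} leads to non-strict density conditions for
general spectra. For an interval, Beurling's inequalities are strict
\cite{Beurling}, with an exponential gap found in \cite{OU}. The same gap
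holds for all spectra.

\begin{corollary}\label{cor:density}
There is an absolute $A>0$ such that the following hold for every compact
$S\subset\R^d$, every locally finite $\Lambda\subset\R^d$ and every
$K\ge1$.
\begin{itemize}
\item[\rm(i)] If all data on $\Lambda$ bounded by one have interpolants in
$\mathcal B_S$ of norm at most $K$, then $(1+e^{-AK})D^+(\Lambda)\le|S|$.
\item[\rm(ii)] If $\norm f_\infty\le K\sup_\Lambda|f|$ on $\mathcal B_S$,
then $D^-(\Lambda)\ge(1+e^{-AK})\,|\operatorname{int}S|$.
\end{itemize}
\end{corollary}

\begin{proof}
Fix $\delta>0$, and let $B_\delta$ be the closed ball of radius $\delta$
about zero. Let $Q$ be a cube of large side $\ell$.

(i) Take a Schwartz function $\chi\ge0$ with integral one and spectrum in
$B_\delta$. Choose $b$ with $\int_{|x|>b}\chi\le1/(4K)$. The translates of
$\chi_Q=\mathbf1_Q*\chi$ by $\ell\Z^d$ sum to one. If
$f\in\mathcal B_S$ has norm at most $K$, then the periodization of
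$f\chi_Q$ has norm at most $K$. It differs from $f$ by at most $1/2$ at
the points of $Q$ whose distance to the boundary exceeds $b$. Its
frequencies lie in $(S+B_\delta)\cap\ell^{-1}\Z^d$, a set of at most
$\ell^d|S+B_{2\delta}|$ points when $\ell$ is large.

We may assume $D^+(\Lambda)>0$. Apply Theorem~\ref{thm:main}, with $C=K$
and $\rho=1/2$, to the points of $\Lambda$ in the inner cube, along cubes
realizing the upper density. This gives
$(1+e^{-AK})D^+(\Lambda)\le|S+B_{2\delta}|$. Let $\delta\to0$.

(ii) Take $\chi$ with spectrum in $B_\delta$ and
$\chi(0)=\norm\chi_\infty=1$, and choose $b$ so that $|\chi|\le1/(2K)$
outside $B_b$. Put $S_\delta=\{\xi:\xi+B_\delta\subset S\}$. Let $g$ have
frequencies in $S_\delta\cap\ell^{-1}\Z^d$, a set of at least
$\ell^d|S_{2\delta}|$ points when $\ell$ is large. Let $|g|$ attain its
maximum at $x_0\in Q$. The hypothesis, applied to $g\chi(\cdot-x_0)$,
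gives $\norm g_\infty\le K\max_{\Lambda\cap(Q+B_b)}|g|$. Use
Proposition~\ref{prop:sampling} and Lemma~\ref{lem:mps} along cubes
realizing the lower density. Then let $\delta\to0$, so that
$|S_{2\delta}|\to|\operatorname{int}S|$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorems~\ref{thm:main} and~\ref{thm:random} determine the scales for
arbitrary spectra, but not the best value of $A$. The Chebyshev grids show
that it is at least $\pi/2$ in both. We do not know whether consecutive
frequencies are asymptotically extremal. The two exponents in
Theorem~\ref{thm:several} do not match, and we have not shown that
$\log(1/\epsilon_*)/\log H$ converges.

Theorem~\ref{thm:random} is proved for exact fitting only. Its proof
confines the higher-order part of the interpolant to a small subspace,
which a fixed tolerance $\rho>0$ would not allow. For polynomials on an
interval any $\rho<1$ is permitted \cite[Section~7]{Yang}. Whether this
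remains true for every spectrum is left open.

\appendix

\section{The McGehee--Pigno--Smith kernel}\label{app:mps}

\begin{proof}[Proof of Lemma~\ref{lem:mps}]
Order $\Z^d$ lexicographically, write $e_k(x)=e^{2\pi ik\cdot x}$, and put
$q=\lceil\#S/16^J\rceil$. Choose successive blocks $S_1<\cdots<S_J$ in $S$
with $\#S_j=16^{j-1}q$. Their total size is at most $2\#S/15$. Let
\[
 g_j=\frac1{\#S_j}\sum_{k\in S_j}e_k,\qquad
 \norm{g_j}_\infty\le1,\qquad \norm{g_j}_2=(\#S_j)^{-1/2}.
\]
By uniform approximation, choose a real trigonometric polynomial
$a_j\ge|g_j|$ with $\sqrt2\norm{a_j}_2\le\frac32\norm{g_j}_2$. Put
$h_j=\widehat a_j(0)+2\sum_{k<0}\widehat a_j(k)e_k$. Then $\re h_j=a_j$
and $\norm{h_j}_2\le\frac32\norm{g_j}_2$, and $e^{-h_j}$ has spectrum in
$\{k\le0\}$.

Define $G_0=0$ and $G_j=e^{-h_j}G_{j-1}+g_j/2$. Since $e^{-u}+u/2\le1$ on
$[0,1]$, induction gives $|G_j|\le1$. The function $G=G_J$ equals
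\[
 G=\frac12\sum_{i=1}^Jg_i\exp\Bigl(-\sum_{l>i}h_l\Bigr).
\]
Hence $\norm G_2\le\frac12\sum_i\norm{g_i}_2\le q^{-1/2}$, as required.

The summands with $i<j$ have no spectrum in $S_j$. For $k\in S_j$, it
follows that
\[
 2\widehat G(k)=\frac1{\#S_j}+\widehat W_j(k),\qquad
 W_j=\sum_{i\ge j}g_i\Bigl(\exp\Bigl(-\sum_{l>i}h_l\Bigr)-1\Bigr).
\]
As $|e^{-w}-1|\le|w|$ for $\re w\ge0$,
\[
 \norm{W_j}_2\le\sum_{i\ge j}\sum_{l>i}\norm{h_l}_2
 \le\frac32(\#S_j)^{-1/2}\sum_{t\ge1}t4^{-t}=\frac23(\#S_j)^{-1/2}.
\]
By Cauchy--Schwarz, $\re\sum_{k\in S_j}\widehat G(k)\ge1/6$.

It remains to account for the elements of $S$ outside the blocks. We take
$S_1\cup\cdots\cup S_J$ to be an initial segment of $S$. The spectrum of
$G$ lies in $\{k\le\max S_J\}$, so $\widehat G$ vanishes on the rest of
$S$. Summing over $j$ proves the lemma.
\end{proof}

\section{Localization of cardinal functions}\label{app:local}

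\begin{proof}[Proof of Lemma~\ref{lem:localize}]
Put $h=1/(\eta^2m)$. Bernstein's inequality on great circles, applied to
the $p_i$, shows that the nodes are $\eta^4h$-separated. Thus a cap of
radius $2^{k+1}h$ contains at most $c(2^k\eta^{-4})^d$ nodes. Let
$s=\lfloor\eta m/(2d+2)\rfloor$ and
\[
 q(x,z)=\left(\frac{\sin(s\theta/2)}{s\sin(\theta/2)}\right)^{4d+4},
 \qquad\theta=\theta(x,z).
\]
This is a polynomial in $x\cdot z$ of degree at most $\eta m$, with
$0\le q\le1$ and $q(x,x)=1$. If $\theta\ge2^kh$, then
$q\le c(\eta2^{-k})^{4d+4}$. Define
\[
 \ell_i(x)=p_i(x)\,
 \frac{\sum_{\gamma\in\Gamma}q(\gamma x,x_i)}
      {\sum_{\gamma\in\Gamma}q(\gamma x_i,x_i)}.
\]
The denominator is at least one. So the $\ell_i$ are invariant, have the
required degree and nodal values, and satisfy
$|\ell_i|\le\#\Gamma\,|p_i|$.

Take a maximal $h$-separated subset of $\Sp^d$, and assign each node to a
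nearest point of it. This defines blocks $B$, with centres $z_B$ and at
most $c\eta^{-4d}$ elements each. Let $Z_B$ be an $\eta^{4d+3}/m$-net of
the cap of radius $2h$ about $z_B$, with $\#Z_B\le\eta^{-c}$.

Fix $x$ and coefficients $|a_i|\le1/\eta$. The blocks with no node within
distance $h$ of the orbit $\Gamma x$ contribute to $\sum a_i\ell_i(x)$ at
most
\[
 c\eta^{-3}\sum_{k\ge0}(2^k\eta^{-4})^d(\eta2^{-k})^{4d+4}\le c.
\]
There are at most $c$ other blocks, and for each of them some $\gamma x$
lies within $2h$ of $z_B$. The polynomial $g_B=\sum_{i\in B}a_i\ell_i$ is
invariant and has norm at most $c\eta^{-4d-3}$. Bernstein's inequality
therefore gives $|g_B(x)|=|g_B(\gamma x)|\le\max_{Z_B}|g_B|+c$. Summing
over these blocks completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beurling} A.~Beurling, \emph{The Collected Works of Arne
Beurling, Vol.~2: Harmonic Analysis}, Birkh\"auser, Boston, 1989.

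\bibitem{Erdos} P.~Erd\H{o}s, Problems and results on the convergence and
divergence properties of the Lagrange interpolation polynomials and some
extremal problems, \emph{Mathematica (Cluj)} 10 (1968), 65--73.

\bibitem{JS} W.~B.~Johnson and G.~Schechtman, Sums of independent random
variables in rearrangement invariant function spaces, \emph{Ann.
Probab.} 17 (1989), 789--808.

\bibitem{KT} H.~K\"onig and N.~Tomczak-Jaegermann, Norms of minimal
projections, arXiv:math/9211211.

\bibitem{Konyagin} S.~V.~Konyagin, On a problem of Littlewood, \emph{Izv.
Akad. Nauk SSSR Ser. Mat.} 45 (1981), 243--265.

\bibitem{Landau} H.~J.~Landau, Necessary density conditions for sampling
and interpolation of certain entire functions, \emph{Acta Math.} 117
(1967), 37--52.

\bibitem{Marzo} J.~Marzo, Marcinkiewicz--Zygmund inequalities and
interpolation by spherical harmonics, \emph{J. Funct. Anal.} 250 (2007),
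559--587.

\bibitem{MOC} J.~Marzo and J.~Ortega-Cerd\`a, Equidistribution of the
Fekete points on the sphere, arXiv:0808.1202.

\bibitem{McDiarmid} C.~McDiarmid, On the method of bounded differences,
in \emph{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 1989,
148--188.

\bibitem{MPS} O.~C.~McGehee, L.~Pigno and B.~Smith, Hardy's inequality and
the $L^1$ norm of exponential sums, \emph{Ann. of Math.} 113 (1981),
613--618.

\bibitem{OU} A.~Olevskii and A.~Ulanovskii, On irregular sampling and
interpolation in Bernstein spaces, \emph{Proc. Steklov Inst. Math.} 303
(2018), 178--192.

\bibitem{Shekhtman} B.~Shekhtman, Obstacles to bounded recovery,
\emph{Abstr. Appl. Anal.} 6 (2001), no.~7.

\bibitem{SS} D.~A.~Spielman and N.~Srivastava, An elementary proof of the
restricted invertibility theorem, \emph{Israel J. Math.} 190 (2012),
83--91.

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed.,
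Amer. Math. Soc., Providence, RI, 1975.

\bibitem{Yang} J.-Q.~Yang, Erd\H{o}s's robust polynomial interpolation
problem: the optimal exponential scale, arXiv:2609.14769 (2026).

\end{thebibliography}
\end{document}
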